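\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bmu}{\widetilde{\mu}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\adj}{\mathrm{adj}}

\begin{document}

\title{Kuramoto networks that are dense on average are globally synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couple $n$ identical Kuramoto oscillators along the edges of a graph. Kassabov, Strogatz, and Townsend proved that almost every initial condition leads to synchrony if each oscillator is coupled to three-quarters of the others, and O'Keeffe recently lowered this fraction to $0.717$ with computer assistance. We prove that three-quarters is needed only on average: an edge density above $3/4$ suffices, provided that each oscillator is coupled to a third of the network. In this form the constant $3/4$ is optimal. It is the exact critical density for every lower bound on the connectivity in $[1/3,5/8)$, and it ceases to be so above $5/8$. The estimate behind the last statement, combined with O'Keeffe's certificates, also shows that the critical connectivity is strictly below $0.717$, by an amount that we do not determine.
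\end{abstract}

\maketitle

\begin{quotation}
How many links does a network of identical oscillators need before synchrony becomes inevitable? The usual answer looks only at the least connected oscillator. For that measure three-quarters was long thought to be the threshold, and it is now known not to be. We show that it is the threshold for the total number of links. The proof rests on one inequality for the first three moments of the phases. To see that the threshold cannot be lowered, we add just eight oscillators to a marginally stable state of four large groups and obtain a stable pattern. Each of the eight must be coupled to slightly less than five-eighths of the network, and we prove that no construction does better.
\end{quotation}

\section{Introduction}

Whether coupled oscillators fall into step depends on how they are wired. The simplest setting in which to study this dependence is the homogeneous Kuramoto model,
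\begin{equation}
\frac{d\theta_j}{dt}=\sum_{k=1}^n A_{jk}\sin(\theta_k-\theta_j),\qquad 1\le j\le n,
\label{eq:model}
\end{equation}
where $A$ is the adjacency matrix of an undirected graph. The network is \emph{globally synchronizing} if almost every initial condition converges to a state with all phases equal. Its \emph{connectivity} $\mu$ is its minimum degree divided by $n-1$. The \emph{critical connectivity} $\mu_c$ is the infimum of the connectivities that guarantee global synchrony.

Taylor~\cite{Taylor} obtained the upper bound $0.9395$. It was lowered to $0.7929$ by Ling, Xu, and Bandeira,~\cite{LXB} to $0.7889$ by Lu and Steinerberger,~\cite{LS} and to $3/4$ by Kassabov, Strogatz, and Townsend.~\cite{KST} The value $3/4$ was conjectured to be exact, because four equal groups a quarter turn apart form a marginally stable state at that connectivity.~\cite{TSS} In 2026, Lepsveridze and Zhang~\cite{LZ} showed that connectivity $3/4-\varepsilon$ already excludes all other local minima of the energy. O'Keeffe~\cite{OKupper,OKdyn} then gave a computer-assisted proof that $\mu_c\le0.717$, the best bound to date. From below, the constructions of Yoneda, Tatsukawa, and Teramae,~\cite{YTT} Canale,~\cite{Canale} and O'Keeffe~\cite{OKlower} give $0.6838$, $11/16$, and $0.6929$.

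All of these upper bounds require \emph{every} oscillator to be coupled to more than $70\%$ of the others. We go beyond them in two ways. Let $D$ be the edge density and $\bmu$ the connectivity, both computed with self-loops, so that $D\ge\bmu\ge\mu$.

First, we prove that a network with $D>3/4$ and $\bmu\ge1/3$ is globally synchronizing (Theorem~\ref{thm:main}). This contains the theorem of Ref.~\onlinecite{KST}, which assumes $\bmu>3/4$, and it reaches connectivities far below $0.717$. The constant $3/4$ is now sharp: stable patterns exist with $D\to3/4$ and $\bmu$ as close to $5/8$ as we like (Theorem~\ref{thm:example}). The constant $5/8$ is sharp as well (Theorem~\ref{thm:fiveeighths}), a statement that contains the theorem of Ref.~\onlinecite{LZ}. These three results are proved by hand.

Second, with no assumption on the density, we show that $\mu_c<0.717$ (Theorem~\ref{thm:strict}). This result is more limited than the others. We do not obtain an explicit constant below $0.717$, and for states far from four-group configurations we rely on O'Keeffe's certificates. Our contribution to it is a hand proof, valid down to connectivity $0.715$, for the states close to such configurations, where those certificates fail.

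\section{Self-loops, density, and test vectors}

As in Ref.~\onlinecite{KST}, we set $A_{jj}=1$, which does not change~\eqref{eq:model}. We write $\av{g_j}=n^{-1}\sum_j g_j$, $\av{K_{jk}}=n^{-2}\sum_{j,k}K_{jk}$, and $B_{jk}=1-A_{jk}$. Then
\[
\bmu=\min_j\frac1n\sum_kA_{jk},\qquad D=\av{A_{jk}}.
\]

Equation~\eqref{eq:model} is the gradient flow of $E=\frac12\sum_{j,k}A_{jk}(1-\cos(\theta_k-\theta_j))$, whose Hessian form is
\[
H(f)=\tfrac12\sum_{j,k}A_{jk}\cos(\theta_k-\theta_j)(f_k-f_j)^2 .
\]
We call an equilibrium \emph{semistable} if $H\ge0$, \emph{stable} if it is a local minimum of $E$, and \emph{linearly stable} if $H(f)>0$ for all nonconstant $f$. Each property implies the one before it. A \emph{pattern} is a stable equilibrium other than the all-in-phase state.

It is standard that every trajectory converges, and that the equilibria which are not semistable together attract a set of measure zero (see Appendix~A of Ref.~\onlinecite{OKdyn}). So a network is globally synchronizing if the all-in-phase state is its only semistable equilibrium.

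All of our estimates start from the following observation.

\begin{lemma}\label{lm:test}
Let $\theta$ be semistable, $f\in\mathbb C^n$, and $\psi\in\mathbb R^n$. Then $\av{A_{jk}\Phi_{jk}}\ge0$, where
\[
\Phi_{jk}=\tfrac12\cos(\theta_k-\theta_j)|f_k-f_j|^2+(\psi_k-\psi_j)\sin(\theta_k-\theta_j).
\]
\end{lemma}
\begin{proof}
The first term contributes $n^{-2}[H(\mathrm{Re}f)+H(\mathrm{Im}f)]\ge0$. The second contributes $-2n^{-2}\sum_j\psi_j\sum_kA_{jk}\sin(\theta_k-\theta_j)=0$.
\end{proof}

\section{Two inequalities for the moments}

Let $z_j=e^{i\theta_j}$ and $\rho_m=\av{z_j^m}$, so that $\av{\cos m(\theta_k-\theta_j)}=|\rho_m|^2$. Until Section~\ref{sec:square} we rotate the phases so that $\rho_1\ge0$. In this section $C$ stands for $\cos(\theta_k-\theta_j)$.

The arguments of Refs.~\onlinecite{LXB,KST} take $f=z$ and then control the oscillators one at a time, which is where the minimum degree enters. We avoid that step by adding a second harmonic to the test vector. (Higher harmonics also appear in the certificates of Ref.~\onlinecite{OKupper}.) The gain is a term that is linear in $\rho_1$.

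\begin{lemma}\label{lm:linear}
Every semistable equilibrium satisfies
\begin{equation}
\rho_1\left(1-\tfrac32\rho_1\right)+\tfrac14|\rho_2-\rho_1|^2+\tfrac14|\rho_2-\rho_3|^2\le2\left(\tfrac34-D\right).
\label{eq:linear}
\end{equation}
\end{lemma}
\begin{proof}
Put $\zeta=z_j+z_k$ and $X=\mathrm{Re}\,\zeta$, so that $|\zeta|^2=2(1+C)$. Apply Lemma~\ref{lm:test} twice, with $(f,\psi)=(z-z^2/2,\,-\sin\theta)$ and with $(f,\psi)=(z^2/2,\,0)$, and add the results. The two values of $\frac12|f_k-f_j|^2$ sum to
\[
(1-C)\left(|1-\zeta/2|^2+|\zeta|^2/4\right)=(1-C)(2+C-X),
\]
and $(\sin\theta_k-\sin\theta_j)\sin(\theta_k-\theta_j)=(1-C)X$. Hence $\av{A\Phi}\ge0$ for
\[
\Phi=2C-C^2-C^3-(1-C^2)X .
\]
Since $X\le\frac12(1+|\zeta|^2)=\frac32+C$, we have
\[
\Phi+2=(1+C)\left[2-C^2-(1-C)X\right]\ge\tfrac12(1+C)^2\ge0 .
\]
Therefore $0\le\av{\Phi}-\av{B\Phi}\le\av{\Phi}+2(1-D)$.

It remains to compute $\av\Phi$. We have $\av{C}=\rho_1^2$, $\av{C^2}=\frac12(1+|\rho_2|^2)$, $\av{C^3}=\frac14(3\rho_1^2+|\rho_3|^2)$, and
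\[
\av{(1-C^2)X}=\rho_1-\tfrac12\mathrm{Re}\left[\rho_2(\rho_1+\overline{\rho_3})\right].
\]
Completing squares gives
\[
\av\Phi=\tfrac32\rho_1^2-\rho_1-\tfrac12-\tfrac14|\rho_2-\rho_1|^2-\tfrac14|\rho_2-\rho_3|^2,
\]
and~\eqref{eq:linear} follows.
\end{proof}

The second inequality is needed only in Section~\ref{sec:below}.

\begin{lemma}\label{lm:fourth}
Every semistable equilibrium satisfies $1-|\rho_4|^2\le32\left(\frac34-D\right)+20\rho_1^2$.
\end{lemma}
\begin{proof}
Let $h=C-C^2$. The choice $f=z$, $\psi=0$ gives $\av{Ah}\ge0$. Also $A(1+h)\le(1+h/2)^2$, whether $A$ is $0$ or $1$. Thus
\[
D\le\av{(1+h/2)^2}=\tfrac{23}{32}+\tfrac58\rho_1^2-\tfrac14|\rho_2|^2-\tfrac18|\rho_3|^2+\tfrac1{32}|\rho_4|^2 .\qedhere
\]
\end{proof}

\section{An order parameter above $1-\bmu$ forces the all-in-phase state}

Corollary~2 of Ref.~\onlinecite{KST} asks for $\rho_1>\sqrt2(1-\bmu)$. The factor $\sqrt2$ can be dropped, as is also noted in Ref.~\onlinecite{OKupper}.

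\begin{lemma}\label{lm:large}
In a connected network, a semistable equilibrium with $\rho_1>1-\bmu$ is the all-in-phase state.
\end{lemma}
\begin{proof}
At an equilibrium, $n^{-1}\sum_kA_{jk}z_k=\lambda_jz_j$ with $\lambda_j$ real. Moreover $\lambda_j>0$, because $n\lambda_j-1$ is a diagonal entry of the Hessian. If $\cos\theta_j\le0$ for some $j$, then
\[
\rho_1=\lambda_j\cos\theta_j+\frac1n\sum_kB_{jk}\cos\theta_k\le1-\bmu ,
\]
contrary to assumption. So all phases lie in $(-\pi/2,\pi/2)$. An oscillator with the largest phase is at rest only if all its neighbors share that phase. By connectedness, all phases agree.
\end{proof}

\section{Above density three-quarters only the all-in-phase state survives}

Lemmas~\ref{lm:linear} and~\ref{lm:large} now give our main result.

\begin{thm}\label{thm:main}
Let $\kappa=\min\{\bmu,1/3\}$. If
\[
D>1-\kappa+\tfrac34\kappa^2,
\]
then the all-in-phase state is the only semistable equilibrium, and the network is globally synchronizing. In particular, this holds if $D>3/4$ and $\bmu\ge1/3$.
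\end{thm}
\begin{proof}
The network is connected. Otherwise some component would contain a fraction between $\kappa$ and $1/2$ of the nodes, and then $1-D\ge2\kappa(1-\kappa)>\kappa-\frac34\kappa^2$.

Suppose that $\theta$ is semistable and not all in phase. By Lemma~\ref{lm:large}, $0\le\rho_1\le1-\kappa$. The concave function $\rho(1-\frac32\rho)$ vanishes at $0$, and at $1-\kappa$ it equals $\frac12(1-\kappa)(3\kappa-1)\le0$. So Lemma~\ref{lm:linear} gives
\[
\tfrac12(1-\kappa)(3\kappa-1)\le2\left(\tfrac34-D\right).
\]
This says that $D\le1-\kappa+\frac34\kappa^2$, a contradiction.
\end{proof}

In terms of simple graphs, more than $3n^2/8-n/2$ edges and minimum degree at least $n/3-1$ suffice. Some condition on the degrees is unavoidable. Two disjoint cliques of sizes $\kappa n$ and $(1-\kappa)n$ have $D=1-2\kappa+2\kappa^2$ and do not synchronize.

\section{The density three-quarters cannot be lowered}

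We start from the marginal four-group state of Ref.~\onlinecite{TSS} and stabilize it with eight extra oscillators. The idea of moving some oscillators off the four corners comes from Canale,~\cite{Canale} whose state also involves the angle $\arctan(1/2)$, and from O'Keeffe.~\cite{OKlower} Here only boundedly many are moved, so the limiting density is unaffected.

\begin{thm}\label{thm:example}
For every $\mu<5/8$ there are networks with $\bmu\ge\mu$ and $D$ arbitrarily close to $3/4$ that have a linearly stable pattern.
\end{thm}
\begin{proof}
Choose a rational $T\in(1/2,1)$ with $(3-T)/4>\mu$. Let $\alpha=\arctan T$, $s=\sin\alpha$, and $c=\cos\alpha$. Let $N$ be large, with $TN$ an integer.

Take four cliques $V_q$, $q\in\mathbb Z/4$, of size $N$, with $V_q$ at phase $q\pi/2$. Join consecutive cliques completely, and fix subsets $Y_q\subset V_q$ of size $(1-T)N$. For each $q$ and each sign, add one \emph{satellite} at phase $q\pi/2\pm\alpha$, joined to all of $V_q\cup V_{q\pm1}\cup Y_{q\mp1}$. As $N\to\infty$, we have $D\to3/4$ and $\bmu\to(3-T)/4$.

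The torque on a satellite is $\pm N[-s+c-(1-T)c]=0$. The torques on any other oscillator cancel in mirror-image pairs. So this state is an equilibrium.

Given a real $f$, write $f_j=\xi_q+g_j$ on $V_q$, with $\sum_{j\in V_q}g_j=0$. After subtracting a constant we may assume $\xi_0=0$. Let $\xi$ be the vector formed by the $\xi_q$ and the eight values of $f$ at the satellites. Edges between cliques have cosine zero, so
\begin{equation}
H(f)=N\|g\|^2+NQ(\xi)+O\!\left(\sqrt N\,|\xi|\,\|g\|+\|g\|^2\right),
\label{eq:split}
\end{equation}
where the quadratic form $Q$ does not depend on $N$.

To describe $Q$, put $a=\xi_{q+1}-\xi_q$ and $b=\xi_{q-1}-\xi_q$. If the satellite at $q\pi/2+\alpha$ has the value $\xi_q+t$, it contributes
\[
ct^2+s(t-a)^2-(1-T)s(t-b)^2 .
\]
The coefficient of $t^2$ is $1/c>0$, and the minimum over $t$ is
\[
sa^2-(1-T)sb^2-cs^2\big(a-(1-T)b\big)^2 .
\]
The mirror satellite contributes the same with $a$ and $b$ exchanged. The two minima add up to $\frac12cs^2[(a+b)^2+(4T-3)(a-b)^2]$. Summing over $q$, we find that the minimum of $Q$ over the satellite values is
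\[
cs^2\Big[(4T-2)\big((\xi_0-\xi_2)^2+(\xi_1-\xi_3)^2\big)+2(\xi_0-\xi_1+\xi_2-\xi_3)^2\Big].
\]
Since $T>1/2$, the form $Q$ is positive definite on $\{\xi_0=0\}$. By~\eqref{eq:split}, $H(f)>0$ for all nonconstant $f$ once $N$ is large.
\end{proof}

\section{States close to a square}\label{sec:square}

Following O'Keeffe, we call $\theta$ a \emph{square state} if $|\rho_4|=1$. This means that all phases lie at the corners of one square. The next lemma is known,~\cite{LZ,OKupper} and we include its short proof.

\begin{lemma}\label{lm:cubic}
In a connected network, no square state is a pattern.
\end{lemma}
\begin{proof}
Suppose one is, and let $V_0,\dots,V_3$ be the groups at the four corners. Evaluating $H$ on the indicator of $V_0\cup V_1$ shows that no edge joins opposite groups. Summing~\eqref{eq:model} over each group shows that the number $e$ of edges between $V_q$ and $V_{q+1}$ does not depend on $q$. Connectedness gives $e>0$. Now rotate $V_0$ by $t$ and $V_1$ by $-t$. The energy changes by $e(2\sin t-\sin2t)$, which is negative for small $t<0$.
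\end{proof}

Near a square state, Lepsveridze and Zhang~\cite{LZ} and O'Keeffe~\cite{OKupper} rotate the four main groups and treat stray oscillators separately, in the latter case by computer. We follow their plan, but with a single test vector that handles all oscillators at once.

From now on we rotate the phases so that $\rho_4\ge0$. Write $\theta_j=q_j\pi/2+u_j$, with $q_j\in\mathbb Z/4$ and $-\pi/4\le u_j<\pi/4$. Let $V_q=\{j:q_j=q\}$ and $m_q=|V_q|/n$. Put
\[
s_j=\sin u_j,\qquad c_j=\cos u_j,\qquad w_j=s_j^2,\qquad W=\av{w_j}.
\]
Since $1-\cos4u_j=8s_j^2c_j^2\ge4w_j$, we have
\begin{equation}
W\le\tfrac14(1-\rho_4),\qquad\av{\sin4u_j}=0 .
\label{eq:W}
\end{equation}
For each oscillator, omitting the index $j$, define
\[
\omega=wc,\quad Z=sc^2,\quad\nu=\tfrac18w(9-5w),\quad\gamma=3\omega+2\nu|s|,\quad\Gamma=\gamma+3Z^2,
\]
and, with $q=q_j$,
\[
\Lambda=2m_q(c\nu+\omega)-3\omega(m_{q+1}+m_{q-1})+2\nu s\,(m_{q+1}-m_{q-1}).
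\]
Because $0\le w\le1/2$, we have
\begin{equation}
1-c\le w,\quad1-c^3\le\tfrac32w,\quad\nu\le\tfrac98w,\quad\nu|s|\le0.8w,\quad2w\le\gamma\le\Gamma\le7.6w .
\label{eq:elem}
\end{equation}

Let $na_j$ be the number of neighbors of $j$ in $V_{q_j+2}$. Let $nb_j$ be the number of non-neighbors of $j$ in $V_{q_j+1}\cup V_{q_j-1}$. Counting all non-neighbors of $j$ gives
\begin{equation}
b_j\le1-\bmu-m_{q_j+2}+a_j .
\label{eq:budget}
\end{equation}
Finally, $\av{\cdot}_\adj$ denotes $n^{-2}$ times the sum over ordered pairs with $q_k=q_j\pm1$.

\begin{lemma}\label{lm:local}
Every semistable equilibrium satisfies
\[
\tfrac1{20}\av{a_j}+\av{\Gamma_ja_j}\le\av{\Lambda_j+\gamma_jb_j}-3\av{B_{jk}Z_jZ_k}_\adj+\tfrac94W^{3/2}+120W^2 .
\]
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lm:test} with
\[
f_j=i^{q_j}\varphi_j,\qquad\varphi_j=c_j\left(c_j+\tfrac32is_j\right),\qquad\psi_j=s_jc_j .
\]
Note that $\varphi=1-w+\frac32i\psi$ and $\nu=\frac12|\varphi-1|^2=\frac12(|\varphi|^2-1)+w$. With $y=u_k-u_j$, we have $\cos y\ge0$ and
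\begin{align}
(\psi_k-\psi_j)\sin y&=\omega_jc_k+\omega_kc_j-s_jZ_k-s_kZ_j\ge0,\label{eq:psisin}\\
(\psi_k-\psi_j)\cos y&=(1-w_j-w_k)\sin y .\label{eq:psicos}
\end{align}
The inequality in~\eqref{eq:psisin} holds because $\psi$ increases with $u$. There are three kinds of pairs.

\emph{Pairs in the same group.} Here
\[
\Phi_{jk}=\cos y\left(\nu_j+\nu_k-w_jw_k-\tfrac94\psi_j\psi_k\right)+(\psi_k-\psi_j)\sin y .
\]
This is nonnegative, so we may replace $A_{jk}$ by $1$. The kernel $(c_jc_k+s_js_k)(w_jw_k+\frac94\psi_j\psi_k)$ is positive semidefinite, so dropping it can only increase the sum over $V_q\times V_q$. By~\eqref{eq:psisin}, what remains is
\[
(c_j\nu_j+\omega_j)c_k+\big(s_j(\nu_j+w_j)-s_j\big)s_k
\]
plus the same expression with $j$ and $k$ exchanged.

The second terms contribute $2S_q(P_q-S_q)\le P_q^2/2$, where $S_q$ and $P_q$ are $n^{-1}$ times the sums over $V_q$ of $s_j$ and of $s_j(\nu_j+w_j)$. By~\eqref{eq:elem}, $\sum_q|P_q|\le2W$. Using $c_k\le1$ in the first terms, we see that these pairs contribute at most
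\begin{equation}
\av{2m_{q_j}(c_j\nu_j+\omega_j)}+2W^2 .
\label{eq:same}
\end{equation}

\emph{Pairs in adjacent groups.} Suppose $q_k=q_j+1$. Then
\[
\tfrac12|f_k-f_j|^2=\tfrac12\left(|\varphi_j|^2+|\varphi_k|^2\right)+\tfrac32c_jc_k\sin y .
\]
Using~\eqref{eq:psicos} and $\sin y=s_kc_j-c_ks_j$, we find that
\begin{align*}
\Phi_{jk}&=-(\nu_j+\nu_k)\sin y-\tfrac32c_jc_k\sin^2y\\
&=\left(-\tfrac32\omega_j+\nu_js_j\right)+\left(-\tfrac32\omega_k-\nu_ks_k\right)+3Z_jZ_k+R_{jk},
\end{align*}
where
\begin{align*}
R_{jk}={}&\tfrac32\omega_j(1-c_k^3)+\tfrac32\omega_k(1-c_j^3)-\nu_js_j(1-c_k)+\nu_ks_k(1-c_j)\\
&-\nu_jc_js_k+\nu_kc_ks_j .
\end{align*}
By~\eqref{eq:elem}, $|R_{jk}|\le7w_jw_k+\frac98(w_j|s_k|+w_k|s_j|)$. Since $\av{|s_j|}\le W^{1/2}$, these remainders contribute at most $7W^2+\frac94W^{3/2}$.

In the other terms we write $A=1-B$. Each of the two brackets is at least $-\gamma/2$, evaluated at the corresponding oscillator. So the brackets contribute at most
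\begin{equation}
\av{-3\omega_j(m_{q_j+1}+m_{q_j-1})+2\nu_js_j(m_{q_j+1}-m_{q_j-1})+\gamma_jb_j}.
\label{eq:adjacent}
\end{equation}
Adjacent pairs are exactly the pairs with $q_j$ and $q_k$ of different parity, so $\av{Z_jZ_k}_\adj\le\frac12\av{Z_j}^2$. Also $|Z-\frac14\sin4u|=|sc|\,(c-1+2w)\le w$, so~\eqref{eq:W} gives $|\av{Z_j}|\le W$. Hence the terms $3Z_jZ_k$ contribute at most $2W^2-3\av{B_{jk}Z_jZ_k}_\adj$.

\emph{Pairs in opposite groups.} Let $\sigma=w_j+w_k$, so that $|\varphi_j+\varphi_k|\ge2-\sigma$. By~\eqref{eq:psisin},
\begin{align*}
-\Phi_{jk}&=\tfrac12\cos y\,|\varphi_j+\varphi_k|^2+(\psi_k-\psi_j)\sin y\\
&\ge c_jc_k\left(2-\sigma+\tfrac12\sigma^2\right)-4|s_js_k|\\
&\ge2g_jg_k-4|s_js_k|,
\end{align*}
where $g=c\,(1-\frac12w+\frac14w^2)\le1$. Put $h=2(1-g)+\frac12\Gamma$. Since $g_jg_k\ge g_j+g_k-1$,
\[
-\Phi_{jk}\ge\tfrac12(\Gamma_j+\Gamma_k)+2-h_j-h_k-4|s_js_k| .
\]
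The functions $1-g$, $\omega$, and $\nu|s|$ are largest at $w=1/2$, and $3Z^2\le4/9$. This gives $2(1-g)\le0.851$ and $\Gamma\le2.09$, so $h\le1.9$. By~\eqref{eq:elem}, also $h\le7w$. From $(1.9-h_j)(1.9-h_k)\ge0$ we get $h_j+h_k\le1.9+26w_jw_k$. Moreover $4|s_js_k|\le\frac1{20}+80w_jw_k$. So these pairs contribute at most
\begin{equation}
-\av{\Gamma_ja_j}-\tfrac1{20}\av{a_j}+106W^2 .
\label{eq:opposite}
\end{equation}

By Lemma~\ref{lm:test}, the sum of all the contributions is nonnegative. Adding~\eqref{eq:same}, \eqref{eq:adjacent}, \eqref{eq:opposite}, and the bounds for the terms $R_{jk}$ and $3Z_jZ_k$ completes the proof.
\end{proof}

\section{Networks with density just below three-quarters}\label{sec:below}

The satellites of Theorem~\ref{thm:example} turn out to be as well connected as they can be.

\begin{thm}\label{thm:fiveeighths}
For every $\mu>5/8$ there is an $\eta>0$ such that no network with $\bmu\ge\mu$ and $D\ge3/4-\eta$ has a pattern.
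\end{thm}
\begin{proof}
Suppose there is a sequence of patterns with $\bmu\ge\mu$ and $D\ge3/4-o(1)$. The networks are connected, since $\bmu>1/2$. Lemma~\ref{lm:large} gives $|\rho_1|\le3/8$, and then Lemma~\ref{lm:linear} gives $\rho_1,\rho_2,\rho_3\to0$. By Lemma~\ref{lm:fourth} and~\eqref{eq:W}, $W\to0$. Since $\rho_k=\sum_qm_qi^{qk}+O(W^{1/2})$ for $k=1,2,3$, every $m_q$ tends to $1/4$.

The right side of Lemma~\ref{lm:local} is $O(W)$, so $\av{a_j}\to0$. The missing edges between opposite groups therefore account for $1/4-o(1)$ of all ordered pairs. As $1-D\le1/4+o(1)$, it follows that $\av{b_j}\to0$. By the Cauchy--Schwarz inequality,
\[
|\av{B_{jk}Z_jZ_k}_\adj|\le\av{b_j}^{1/2}W=o(W).
\]
Inserting this and~\eqref{eq:budget} into Lemma~\ref{lm:local}, we obtain
\[
0\le\av{\tfrac12(c_j\nu_j+\omega_j)-\tfrac32\omega_j+\tfrac18\gamma_j}-\left(\mu-\tfrac58\right)\av{\gamma_j}+o(W).
\]
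Using $s^2+c^2=1$, one checks the factorization
\begin{equation}
\tfrac12(c\nu+\omega)-\tfrac32\omega+\tfrac18\gamma=-\tfrac1{32}\,w\,(2|s|-c)^2(2c-|s|).
\label{eq:factor}
\end{equation}
The right side is at most zero, because $|s|\le c$. Since $\gamma\ge2w$, we conclude that $0\le-2(\mu-\frac58)W+o(W)$. So eventually $W=0$ and the patterns are square states, contradicting Lemma~\ref{lm:cubic}.
\end{proof}

The double root of~\eqref{eq:factor} at $|\tan u|=1/2$ is the limiting position of the satellites. To summarize, let $D_c(\mu)$ be the supremum of the densities of networks that have $\bmu\ge\mu$ and a pattern. Theorems~\ref{thm:main}, \ref{thm:example}, and~\ref{thm:fiveeighths} show that
\[
D_c(\mu)=\tfrac34\quad\text{for }\tfrac13\le\mu<\tfrac58,\qquad D_c(\mu)<\tfrac34\quad\text{for }\mu>\tfrac58 .
\]

\section{Networks with connectivity just below $0.717$}

We now drop the assumption on the density. The four groups need no longer be equal, so their sizes must be controlled through the balance of torques.

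\begin{lemma}\label{lm:near}
If $\bmu\ge0.715$, then every semistable equilibrium with $|\rho_4|\ge1-4\cdot10^{-6}$ is a square state.
\end{lemma}
\begin{proof}
We may assume that $\theta$ is not all in phase. By~\eqref{eq:W}, $W\le10^{-6}$. In Lemma~\ref{lm:local} we use~\eqref{eq:budget} and the bound $-\av{B_{jk}Z_jZ_k}_\adj\le\av{Z_j^2b_j}$. This gives
\begin{equation}
\tfrac1{20}\av{a_j}\le\av{\Lambda_j+\Gamma_j(0.285-m_{q_j+2})}+0.003W .
\label{eq:near}
\end{equation}
Since $2\nu|s|\le3\omega$, we have $\Lambda_j\le4.25w_j$. Together with $\Gamma_j\le7.6w_j$, this yields $\av{a_j}\le130W$.

Next we bound the group sizes. Let
\[
F_q=\frac1{n^2}\sum_{j\in V_q,\;k\in V_{q+1}}A_{jk}\cos(u_k-u_j),\qquad M=\min_qm_qm_{q+1}.
\]
Summing~\eqref{eq:model} over $V_q$ shows that $n^2|F_q-F_{q-1}|$ is at most the number of edges between $V_q$ and $V_{q+2}$. So any two of the $F_q$ differ by at most $\frac12\av{a_j}$, and therefore $F_q\le M+\frac12\av{a_j}$ for all $q$. Because $1-\cos(u_k-u_j)\le\frac32(w_j+w_k)$, there are at most $n^2(F_q+\frac32W)$ edges between $V_q$ and $V_{q+1}$. Summing the degrees over $V_q$ now gives
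\begin{equation}
m_q(0.715-m_q)\le2M+\tfrac32\av{a_j}+3W\le2M+0.0002 .
\label{eq:flow}
\end{equation}

Lemma~\ref{lm:large} gives $0.285\ge|\rho_1|\ge2m_q-1-W$, so $m_q\le0.643$. Applying~\eqref{eq:flow} to the largest group shows that $M\ge0.023$, and hence every $m_q\ge0.035$. Since $M\le m_q\min\{m_{q+1},m_{q-1}\}$, inequality~\eqref{eq:flow} also implies
\[
|m_{q+1}-m_{q-1}|\le0.285-m_{q+2}+0.0002/m_q .
\]
So every group size is at most $0.291$, and hence at least $0.127$. Using this better lower bound, we obtain
\begin{equation}
|m_{q+1}-m_{q-1}|\le0.2866-m_{q+2}\qquad\text{for all }q .
\label{eq:sides}
\end{equation}

On $0\le w\le1/2$ we have $3c^3\le3-3.75w$ and $4.5-2.5w\le4.6c$. (By convexity it suffices to check the endpoints.) Therefore
\[
\Gamma+2\nu|s|=\omega\left[3+3c^3+\frac{|s|(4.5-2.5w)}{c}\right]\le\omega\left[6+4.6|s|-3.75s^2\right]\le7.42\,\omega .
\]
Fix $j$, and put $x=m_{q_j}$ and $y=m_{q_j+2}$. By~\eqref{eq:sides} and $c\nu+\omega\le\frac{17}8\omega$,
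\[
\Lambda_j+\Gamma_j(0.285-y)\le\omega_jL,\qquad L=4.25x-3(1-x-y)+7.42(0.2866-y).
\]

We claim that $L\le-0.01$. Otherwise, since $x\le0.2866$, we would have $y<y_*$, where $y_*=1.64x-0.195<(1-x)/2$. Then $2M\le y(1-x-y)\le y_*(1-x-y_*)$, and so
\[
x(0.715-x)-2M\ge3.3296x^2-1.7596x+0.233025\ge0.0005 .
\]
This contradicts~\eqref{eq:flow} and proves the claim.

Since $\omega_j\ge0.7w_j$, inequality~\eqref{eq:near} becomes $0\le-0.007W+0.003W$. Hence $W=0$.
\end{proof}

For the remaining states we use two results of O'Keeffe.

\begin{enumerate}
\item[(K1)] (Ref.~\onlinecite{OKupper}, Theorem~2 and its proof in Sec.~IV.) The range $4.9\cdot10^{-6}\le1-|\rho_4|^2\le1$ is covered by finitely many bands. To each band and each degree threshold $u>1/2$ there corresponds a finite system $\mathcal S(u)$ of linear equations, weak linear inequalities, and semidefiniteness conditions on a vector of moments in $[-1,1]^{238}$, with coefficients continuous in $u$. Every semistable equilibrium in the band, on a network with $\bmu\ge u$, gives a solution of $\mathcal S(u)$. For each band, an exact certificate shows that $\mathcal S(u)$ has no solution for some $u\le0.717$.
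\item[(K2)] (Ref.~\onlinecite{OKdyn}, Secs.~III--VI.) If $\bmu>0.7$, then the semistable square states other than the all-in-phase state attract a set of measure zero.
\end{enumerate}

Statement (K1) is computer assisted. It describes the relaxation in O'Keeffe's proof, including its dependence on $u$, and so says more than the bare statement of his theorem. We take it as given and have not rechecked the certificates. Only the next theorem depends on (K1) and (K2).

\begin{thm}\label{thm:strict}
There is an $\eta>0$ such that every network with $\bmu\ge0.717-\eta$ is globally synchronizing. Hence $\mu_c<0.717$.
\end{thm}
\begin{proof}
Fix a band, and let $u\le0.717$ be such that $\mathcal S(u)$ has no solution. Then $\mathcal S(u')$ has no solution for all $u'<u$ close enough to $u$. Otherwise, by compactness of the cube, a sequence of solutions would accumulate at a solution of $\mathcal S(u)$.

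There are finitely many bands. So there is an $\eta\in(0,0.002]$ such that, when $\bmu\ge0.717-\eta$, every semistable equilibrium has $1-|\rho_4|^2<4.9\cdot10^{-6}$. Such an equilibrium has $|\rho_4|>1-4\cdot10^{-6}$, and by Lemma~\ref{lm:near} it is a square state. By (K2), almost every trajectory converges to the all-in-phase state.
\end{proof}

Several questions remain. We do not know an explicit $\eta$ in Theorem~\ref{thm:strict}, and O'Keeffe has shown that his relaxation, as it stands, cannot go below $0.71584$.~\cite{OKupper} Reaching his conjectured value $\mu_c=0.6929\ldots$ will therefore take stronger estimates at intermediate distances from the squares. For the density, we have not decided whether $D_c(5/8)=3/4$, nor how far below $1/3$ the identity $D_c(\mu)=3/4$ extends.

\end{document}
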